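# Splitting and cancellation over Rees algebras by one substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Rao–Sarwar splitting and cancellation theorems for projective modules over Rees and extended Rees algebras. One argument proves both theorems for both algebras. It uses prime avoidance and a single substitution $x\mapsto ux$. It needs no patching and no earlier splitting or cancellation theorem.

## 1. Introduction

Rings are commutative, and projective modules are finitely generated. An element $p$ of a projective module is *unimodular* if $\varphi(p)=1$ for some linear form $\varphi$.

**Theorem.** *Let $R$ be a Noetherian domain of finite dimension $d$, let $I$ be any ideal of $R$, and let $A=R[It]$ or $A=R[It,t^{-1}]$. Let $P$ be a projective $A$-module of rank $r>d$. Then:*

1. *$P\cong A\oplus P_0$ for some projective module $P_0$.*
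2. *$\operatorname{Aut}(A\oplus P)$ acts transitively on the unimodular elements of $A\oplus P$.*
3. *If $P\oplus L\cong P'\oplus L$ with $L$ and $P'$ projective, then $P\cong P'$.*

This is the main result of Rao and Sarwar [RS, Theorems 1.1 and 1.2], in the full form of their Theorems 3.5 and 3.8.

### Previous work

For $r>\dim A$ the statements are due to Serre [S] and Bass [Ba]. The issue is the case $r=\dim A=d+1$. Plumstead [P] settled it for $R[t]$, and Mandal [Man] for $R[t,t^{-1}]$. Bhatwadekar–Roy [BR] and Rao [R] proved stability theorems for birational overrings of polynomial rings. For $I\ne0$, both Rees algebras are such overrings.

Three more recent treatments cover Rees algebras explicitly.

* **Rao and Sarwar [RS]** use Plumstead's generalized dimension, transitivity theorems of Rao and Suslin, factorization of automorphisms, and patching. Banerjee [B2, §3] showed that their Lemma 3.7, which is used for cancellation, fails as stated.

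* **Banerjee [B1]** proves splitting for a class of rings that includes Rees algebras, and cancellation for a class that also includes extended Rees algebras. He uses basic element theory with generalized dimension functions, Quillen's splitting lemma, Plumstead's patching and cancellation results, and a descent lemma from [BR].

* **Garg and Gupta [GG]** treat all graded $R$-subalgebras of $R[t,t^{-1}]$, for any Noetherian $R$ of dimension $d$. They prove (2) with elementary automorphisms when $r\ge\max(2,d+1)$, and (1) when $\det P$ is extended from $R$. They use a graded local–global principle, generalized dimension, descent and relative elementary groups. Splitting requires a further patching argument.

The last two papers go beyond the Theorem in directions that we do not pursue.

### What is new

The contribution is the proof. All three parts of the Theorem follow at once from one statement.

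**Proposition.** *With $A$ and $P$ as above, every unimodular element $(a,p)\in A\oplus P$ is carried by some automorphism of $A\oplus P$ to an element $(a',p')$ with $p'$ unimodular.*

The automorphism we construct is a product of two shears $(a,p)\mapsto(a,p+aq)$ and one matrix $\tau(ux)\tau(x)^{-1}$. The argument uses no generalized dimension, local–global principle, patching or theory of elementary groups. The theorems of Serre and Bass, and those of Plumstead and Mandal for projective modules over domains, are reproved along the way.

Apart from basic facts about localization and Noetherian rings, we use only three textbook results:

* Prime avoidance.
* A projective module over a principal ideal domain is free, and each of its elements is a multiple of the first vector of some basis.
* The dimension inequality [Mat, Theorem 15.5]: if $C\supseteq R$ is a domain of transcendence degree one over the Noetherian domain $R$, then every prime $\mathfrak P$ of $C$ satisfies
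$$\operatorname{ht}\mathfrak P\le \operatorname{ht}(\mathfrak P\cap R)+1. \tag{D}$$

The individual devices are classical. Lemma 1 is the projective case of the Eisenbud–Evans general position theorem [EE], for which we include a short proof. The dimension count with the multiplicative set $1+sR$ comes from Plumstead [P]. Clearing denominators in $\tau(ux)\tau(x)^{-1}$ is Quillen's device [Q]. Lindel [L] used substitutions close to the identity to produce unimodular elements, and cleared denominators to pass from free modules to projective ones.

## 2. General position

Let $P$ be a projective module over a ring $C$. A prime $\mathfrak p$ is a *zero* of $p\in P$ if the image of $p$ in $P_{\mathfrak p}/\mathfrak pP_{\mathfrak p}$ is zero. An element is unimodular exactly when it has no zeros. We write $V(b)$ for the set of primes containing $b$, and $D(b)$ for its complement.

**Lemma 1.** *Let $C$ be a Noetherian ring, $P$ a projective $C$-module of rank $r$, and $(a,p)\in C\oplus P$. There is $q\in P$ such that every zero of $p+aq$ in $D(a)$ has height at least $r$.*

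*In particular, if $(a,p)$ is unimodular and $\dim C<r$, then $p+aq$ is unimodular.*

*Proof.* First fix $b\in C$ with $P_b$ free. Choose $e_1,\dots,e_r\in bP$ that form a basis of $P_b$, and write $p=\sum f_ie_i$ in $P_b$. We choose $\lambda_1,\dots,\lambda_r\in C$ successively so that every member of
$$Z_i=\{\mathfrak p\in D(ab): f_1+a\lambda_1,\ \dots,\ f_i+a\lambda_i\text{ vanish at }\mathfrak p\}$$
has height at least $i$. This holds for $Z_0=D(ab)$.

The set $Z_{i-1}$ is closed in $\operatorname{Spec}C_{ab}$, so it has finitely many minimal members. They are pairwise incomparable. By prime avoidance, some $\lambda_i\in C$ lies in exactly those minimal members at which $f_i$ does not vanish. Then $f_i+a\lambda_i$ vanishes at no minimal member. So every member of $Z_i$ strictly contains a member of $Z_{i-1}$, and has height at least $i$.

Replacing $p$ by $p+a\sum\lambda_ie_i$ therefore leaves no zero of height less than $r$ in $D(ab)$. It does not change the zeros outside $D(b)$, because $e_i\in bP$. Now cover $\operatorname{Spec}C$ by finitely many such sets $D(b)$, and perform this replacement for each in turn. This proves the first assertion.

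If $(a,p)$ is unimodular, then $p+aq$ has no zero in $V(a)$. The second assertion follows. ∎

## 3. The substitution

Let $R$ be a Noetherian domain of dimension $d$, let $r>d$, and let $0\ne s\in R$. Put $B=R_s[x]$. For $m\ge1$ consider the group
$$\Gamma_m=\{\sigma\in \mathrm{SL}_{r+1}(R[x]) : \sigma\equiv 1 \bmod s^mR[x]\}.$$
We regard elements of $B\oplus B^r$ as columns.

**Lemma 2.** *Suppose that $(g,f)\in B\oplus B^r$ is the first column of a matrix in $\mathrm{GL}_{r+1}(B)$, and that $f(0)\in R_s^r$ is unimodular. Then for every $m\geq 1$, some element of $\Gamma_m$ carries $(g,f)$ to a column $(g',f')$ with $f'\in B^r$ unimodular.*

*Proof.* Multiplying the column by a power of $s$, we may assume that its entries lie in $R[x]$. Apply Lemma 1 over $R[x]$ to $(s^mxg,\,f)$, and replace $f$ by the resulting vector $f+s^mxgk$, where $k\in R[x]^r$. This change is made by a matrix in $\Gamma_m$, and it preserves both hypotheses.

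A zero of $f$ in $\operatorname{Spec}B$ does not contain $g$, since $(g,f)$ is unimodular. It does not contain $x$, since $f(0)$ is unimodular. By the choice of $k$, it therefore has height at least $r\ge d+1$.

Let $\tau(x)\in\mathrm{GL}_{r+1}(B)$ have first column $(g,f)$. Choose $n\ge 0$ such that $s^n\tau$ and $s^n\tau^{-1}$ have entries in $R[x]$.

We claim that the ideal $(f_1,\dots,f_r)B$ meets the multiplicative set $U=1+s^{m+2n}R$. Otherwise some zero $\mathfrak P\in\operatorname{Spec}B$ of $f$ is disjoint from $U$. By (D), the prime $\mathfrak P\cap R$ has height at least $d$, so it is maximal. It does not contain $s$, so $s$ is invertible modulo it. Hence it meets $U$, a contradiction.

We can thus write
$$u=\sum_i b_i(x)f_i(x),\qquad u\in U,\quad b_i\in B. \tag{1}$$
Put
$$\sigma=\tau(ux)\,\tau(x)^{-1}.$$
This matrix carries $(g(x),f(x))$ to $(g(ux),f(ux))$.

*The vector $f(ux)$ is unimodular.* Substituting $ux$ for $x$ in (1) shows that the ideal generated by its entries contains $u$. Modulo $u$, the vector $f(ux)$ equals the unimodular vector $f(0)$.

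*The matrix $\sigma$ lies in $\Gamma_m$.* Since $R$ is a domain, $\det\tau\in B^\times=R_s^\times$ is independent of $x$. Hence $\det\sigma=1$. Moreover,
$$s^{2n}(\sigma-1)=\bigl(s^n\tau(ux)-s^n\tau(x)\bigr)\cdot s^n\tau(x)^{-1}$$
has entries in $(u-1)R[x]\subseteq s^{m+2n}R[x]$. So $\sigma-1$ has entries in $s^mR[x]$. ∎

## 4. Proof of the Proposition

If $A=R$, the Proposition follows from Lemma 1. In every other case, $A$ is a Noetherian domain containing a polynomial ring $R[x]$ such that
$$A_c=R_c[x,z^{-1}]\quad\text{for some }0\ne c\in R\text{ and some }z\in R[x]\text{ with }z(0)=1. \tag{2}$$
The following choices work.

| $A$ | $c$ | $x$ | $z$ |
|---|---|---|---|
| $R[It]$, $I\neq0$ | any nonzero element of $I$ | $ct$ | $1$ |
| $R[It,t^{-1}]$, $I\ne0$ | any nonzero element of $I$ | $t^{-1}-1$ | $1+x$ |
| $R[It,t^{-1}]$, $I=0$ | $1$ | $t^{-1}$ | $1$ |

We use nothing else about $A$. By (D), $\dim A\le d+1$.

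Put $M=A\oplus P$, and let $(a,p)\in M$ be unimodular. If $a=0$, then $p$ is already unimodular, so assume $a\ne0$. We will choose $s\in R$, remove the zeros of $p$ on $V(sx)$ by Lemma 1, and remove the remaining zeros by Lemma 2.

**Step 1: choose $s$.** Let $K$ be the fraction field of $R$. The ring $A_K=K\otimes_RA=K[x,z^{-1}]$ is a principal ideal domain. Write
$$a=\varepsilon g,\qquad \varepsilon\in A_K^\times,\quad g\in K[x]\text{ coprime to }z.$$
Choose a basis $e_1,\dots,e_r$ of $K\otimes_RP$ over $A_K$ with $p=he_1$. After rescaling $e_1$ by a power of $z$, we have $h\in K[x]$. Since $(a,p)$ is unimodular, every common irreducible factor of $g$ and $h$ divides $z$. Hence $g$ and $zh$ are coprime in $K[x]$.

These data involve only finitely many denominators from $R$. So there is a nonzero $s\in cR$ such that, with $B=R_s[x]$ and hence $A_s=B[z^{-1}]$,
$$\varepsilon\in A_s^\times,\qquad e_1,\dots,e_r\text{ is a basis of }P_s,\qquad g,h\in B,\qquad gB+zhB=B.$$

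**Step 2: remove the zeros on $V(sx)$.** Since $A$ is a domain and $sx\neq0$, we have $\dim A/sxA\le d<r$. Apply Lemma 1 over $A/sxA$ and lift the result. This gives $q\in P$ such that
$$p_1=p+aq\quad\text{has no zero in }V(sx).$$
A shear of $M$ carries $(a,p)$ to $(a,p_1)$.

Choose $N\ge0$ such that $z^N\varepsilon q=\sum k_ie_i$ with all $k_i\in B$. Identify $M_s$ with $A_s^{r+1}$ by means of the basis
$$(\varepsilon,0),\ (0,z^{-N}e_1),\ \dots,\ (0,z^{-N}e_r).$$
Then $(a,p_1)$ has coordinates $(g,f)$, where
$$f=(z^Nh+gk_1,\ gk_2,\ \dots,\ gk_r)\in B^r.$$

This column satisfies both hypotheses of Lemma 2:

* The elements $g$ and $z^Nh$ are comaximal in $B$, so they form the first column of a matrix in $\mathrm{SL}_2(B)$. Extend this matrix by an identity block, and add $k_1,\dots,k_r$ times the top row to the respective remaining rows. The result is invertible and has first column $(g,f)$.
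* Since $z(0)=1$, we have $A_s/xA_s=R_s$. As $p_1$ has no zero in $V(x)$, the vector $f(0)\in R_s^r$ is unimodular.

**Step 3: remove the remaining zeros.** The module $M$ is a finitely generated $A$-submodule of $M_s=A_s^{r+1}$. So there is $m\ge1$ such that $s^mE_{ij}M\subseteq sM$ for all matrix units $E_{ij}$. Since $R[x]\subseteq A$, it follows that
$$(\sigma-1)M\subseteq sM\qquad\text{for all }\sigma\in\Gamma_m.$$
Applying this to $\sigma$ and $\sigma^{-1}$, we see that each $\sigma\in\Gamma_m$ restricts to an automorphism of $M$ that induces the identity on $M/sM$.

Take the element $\sigma\in\Gamma_m$ provided by Lemma 2, and put $(a',p')=\sigma(a,p_1)$. Then $p'$ has no zero in $V(s)$, because $p'\equiv p_1 \bmod sP$. It has no zero in $D(s)$, because its coordinate vector $f'$ is unimodular over $B$, hence over $A_s$. Thus $p'$ is unimodular. ∎

## 5. Proof of the Theorem

(1) Apply the Proposition to $(1,0)$. It gives a unimodular $p'\in P$. If $\varphi(p')=1$, then $P=Ap'\oplus\ker\varphi$ and $Ap'\cong A$.

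(2) By the Proposition, any unimodular element of $A\oplus P$ can be moved to some $(a',p')$ with $\varphi(p')=1$ for a linear form $\varphi$. The automorphism
$$(b,y)\mapsto\bigl(b+(1-a')\varphi(y),\,y\bigr)$$
carries $(a',p')$ to $(1,p')$. The automorphism $(b,y)\mapsto(b,\,y-bp')$ then carries $(1,p')$ to $(1,0)$.

(3) Suppose first that $A\oplus P'\cong A\oplus P$, and let $v\in A\oplus P$ be the image of $(1,0)$. By (2),
$$P'\cong(A\oplus P)/Av\cong(A\oplus P)/A(1,0)\cong P.$$
In general, adding a complement of $L$ gives $A^n\oplus P'\cong A^n\oplus P$ for some $n$. Each module $A^j\oplus P$ has rank greater than $d$, so the copies of $A$ cancel one at a time. ∎

**Remark.** The proof applies without change to every Noetherian domain $A\supseteq R[x]$ that satisfies condition (2) of Section 4. For $I\ne0$, this includes the Rees-like algebra $R[It,t^2]$, and the symbolic Rees algebra of $I$ whenever it is Noetherian.
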